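\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\cN{\mathcal N}
\def\cE{\mathcal E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Perturbations of the identity by bilateral shifts]{Dynamics of perturbations of the identity by bilateral weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salas and Shkarin asked for which bilateral weighted shifts $B_w$ the operator $I+B_w$ is hypercyclic. We answer this question for weights of regular behaviour, apart from borderline cases. If the weights decay like $n^{-\alpha}$, $0\leq\alpha<1$, there is a sharp explicit threshold for the series $\sum \frac1n\log|w_n/w_{1-n}|$. If they decay faster than $1/n$, the criterion becomes the supercyclicity of $B_w$. We also solve the problem for the Rolewicz operators on all unrooted directed trees.
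\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perturbations of the identity}
By a theorem of Salas \cite{Sal95}, the identity plus a unilateral weighted backward shift is hypercyclic, whatever the weights. This fact underlies the known constructions of hypercyclic operators on general Banach spaces, see \cite[Chapter 2]{BM09}.

Bilateral shifts behave differently. Let $X$ be one of the real or complex spaces $\ell^p(\ZZ)$, $1\leq p<\infty$, or $c_0(\ZZ)$. Let $w=(w_n)_{n\in\ZZ}$ be a bounded sequence of non-zero scalars, and define $B_w$ on $X$ by $B_we_n=w_ne_{n-1}$. Then $I+B_w$ is hypercyclic for some weights and not for others. Salas \cite{Sal07} and Shkarin \cite[Problem 4.4]{Shk07}, \cite[Problem 13.25]{Shk08} asked for a characterization. Grosse-Erdmann and Papathanasiou \cite[Problem 7.2]{GP} repeat the question and extend it to unrooted directed trees.

\subsection{Earlier work}
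Salas \cite{Sal07} constructed hypercyclic examples. Shkarin \cite[Section 6]{Shk08} and Li and Liao \cite{LiLi26} studied weights that are typical in the sense of Baire. If the point spectrum of $B_w$ contains an open annulus that meets the circle $|1+z|=1$, then the Godefroy--Shapiro criterion \cite{GoSh91} applies. If $p=2$ and $|w_n|$ increases on all of $\ZZ$, one can use the theory of cohyponormal operators of Feldman, Miller and Miller \cite{FMM02}. Neither method covers compact shifts, or non-constant $|w_n|$ with the same limit at both ends.

In the other direction, Shkarin \cite{Shk07} observed that for $p\leq 2$ it is necessary that $B_w$ be supercyclic. We are not aware of an earlier necessary and sufficient condition for any of these remaining classes of weights.

\subsection{The results}
Throughout the paper we write
\[
a_n=|w_n|,\qquad b_n=|w_{1-n}|,\qquad d_n=\log\frac{a_n}{b_n},\qquad n\geq1.
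\]
Our main result, Theorem \ref{t-main}, concerns the \textit{regular} weights of Subsection \ref{subs-reg}. They include all weights of bounded variation with non-zero limits, as well as weights such as $|n|^{-\alpha}(\log|n|)^{\beta}$. Suppose that the exponent of decay $\alpha$ is less than $1$ and that $r=\lim b_n<2$. We set
\begin{equation}\label{eq-Omega}
\Omega=\lim_{m\to\infty}\ \sup_{m\leq i\leq j}\ \sum_{i<k\leq j}\frac{d_k}{k},
\qquad
\Theta=\pi\arccos\Big(-\frac r2\Big)-\frac{\pi^2\alpha}{2}.
\end{equation}
\textit{Then $I+B_w$ is hypercyclic if $\Omega>\Theta$, and it is not hypercyclic if $\Omega<\Theta$.} When $d_n$ has eventually constant sign, hypercyclicity is therefore equivalent to the quasianalyticity condition $\sum d_n/n=+\infty$.

The threshold $\Theta$ tends to $0$ as $\alpha\to1$, and beyond this exponent the answer changes. If $na_n\to0$ then, under mild monotonicity assumptions, $I+B_w$ is hypercyclic exactly when $B_w$ is supercyclic; see Theorem \ref{t-small} and Corollary \ref{c-hardy}. In Theorem \ref{t-tree} we characterize the hypercyclicity of $I+\lambda B$ on an arbitrary unrooted tree through the growth of its generations. We do not settle the problem for arbitrary weights; the cases that remain are listed in Section \ref{s-outlook}.

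The proofs show that if a vector and its $n$th iterate are both bounded, then their coordinates are samples of holomorphic functions of small exponential type. For compact shifts this rests on a quadratic identity, see Section \ref{s-int}.

\subsection{Linear dynamics}
An operator $T$ on a separable Banach space is \textit{hypercyclic} if it has a dense orbit. Equivalently, for any non-empty open sets $U_1,U_2$ we have $T^n(U_1)\cap U_2\neq\varnothing$ for infinitely many $n$. It is \textit{mixing} if this holds for all large $n$, and \textit{weakly mixing} if $T\oplus T$ is hypercyclic. It is \textit{supercyclic} if the scalar multiples of some orbit are dense. We will verify these properties on the dual space.

\begin{lemma}\label{l-dual}
Let $V$ be a countable set, $T$ an operator with a real matrix on $\ell^p(V)$, $1\leq p<\infty$, or $c_0(V)$, and $\cN\subset\NN$ infinite. Suppose that, whenever $(x^{(n)})_{n\in\cN}$ and $(T^{*n}x^{(n)})_{n\in\cN}$ are bounded sequences of real vectors in the dual space, both tend to $0$ coordinatewise. Then $T$ is weakly mixing. If $\cN$ is cofinite then $T$ is mixing.
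\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the distance from $(u,v)$ to the graph of $T^n$ is the maximum of $|\langle u,T^{*n}x\rangle-\langle v,x\rangle|$ over all $x$ with $\|x\|\leq1$ and $\|T^{*n}x\|\leq1$. Split $x$ into its real and imaginary parts. If $u$ and $v$ have finite support, the hypothesis shows that the distance tends to $0$ along $\cN$. Hence $T^n(U_1)\cap U_2\neq\varnothing$ for all large $n\in\cN$.
\end{proof}

\section{Shifts and Laurent series}

\subsection{The model}
We identify a sequence $(x_k)_{k\in\ZZ}$ with the formal series $x=\sum x_kz^k$. We write $x^\sharp(z)=x(-z)$ and $\langle x,y\rangle=\sum_k x_ky_{-k}$. Let
\[
h(k)=-\log(b_1\cdots b_k),\qquad h(-k)=\log(a_1\cdots a_k),\qquad k\geq0,
\]
and $h^*(k)=-h(-k)$ for $k\in\ZZ$.

After a diagonal isometry we may assume that $w_n>0$, and we identify $e_{-k}$ with $e^{h(k)}z^k$. Then $X$ consists of the series $x$ for which $(x_ke^{-h(k)})_k$ lies in $\ell^p$ or $c_0$, and $B_w$ is multiplication by $z$. Under the above pairing, $X^*$ has the analogous description with $h^*$, and $B_w^*$ is again multiplication by $z$. This symmetry was exploited by Shkarin \cite{Shk07}.

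For $H:\ZZ\to\RR$ let $\|x\|_H=\sup_k|x_k|e^{-H(k)}$. An \textit{$H$-bounded family} consists of real series
\[
x=x^{(n)},\qquad y=y^{(n)}=(1+z)^nx^{(n)},
\]
where $n$ runs through an infinite set $\cN$, such that $\|x\|_H$ and $\|y\|_H$ are bounded. To apply Lemma \ref{l-dual} to $I+B_w$ it suffices to show that, for every $h^*$-bounded family over $\cN$, both $x$ and $y$ tend to $0$ coordinatewise. The letter $C$ will denote constants that may change from line to line.

\subsection{Two obstructions}
We set
\[
\Pi_n(j)=\frac{a_1\cdots a_{n+j}}{b_1\cdots b_n},\qquad n\geq1,\ j\geq0.
\]
By Salas \cite{Sal99}, see also \cite[Theorem S]{Shk07}, $B_w$ is supercyclic if and only if $\sup_n\Pi_n(j)=\infty$ for every $j$.

\begin{proposition}\label{p-obs}
The operator $I+B_w$ is not hypercyclic in either of the following cases:
\begin{enumerate}[\rm (a)]
\item $\sum_n n\Pi_n(j)<\infty$ for some $j\geq0$;
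\item $\inf_n2^{-n}b_1\cdots b_n>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $x$ is a Laurent polynomial and $y=(1+z)^nx$, then
\[
nxy=(1+z)(xy'-x'y).
\]
We compare the coefficients of $z^{-j-1}$. Since $e^{h(k)+h(-k-j)}=\Pi_k(j)$ and $\Pi_k(j+1)\leq C\Pi_k(j)$, the bilinear forms that occur are continuous on $X$. Thus $|(xy)_{-j-1}|\leq C\|x\|\|y\|/n$ for all $x\in X$. For large $n$ it is therefore impossible that $x$ is close to $1$ while $y$ is close to $z^{-j-1}$.

(b) Expand $\varphi=z^{-n}(1+1/z)^{-n}$ in powers of $1/z$. Then $\sum_k|\varphi_{-k}|2^{-k}=1$, so that $\|\varphi\|_{X^*}\leq C$. Hence $|x_0|=|\langle(1+z)^nx,\varphi\rangle|\leq C\|(1+z)^nx\|$, and no vector close to $1$ has an iterate close to $0$.
\end{proof}

\subsection{Regular weights}\label{subs-reg}
We call $w$ \textit{regular of index $\alpha$} if
\begin{enumerate}[\rm (R1)]
\item $\log a_n=\gamma_n-\sum_{k\leq n}\alpha_k/k$, where $(\gamma_n)_n$ and $(\alpha_n)_n$ are of bounded variation, $\alpha_n\geq0$ and $\alpha_n\to\alpha$;
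\item $(d_n)_n$ is of bounded variation or tends to $+\infty$.
\end{enumerate}
Condition (R1) is Karamata's representation of a regularly varying sequence, with bounded variation in place of convergence. For a regular weight the limit $r=\lim b_n$ exists, and $r=0$ if $\alpha>0$. In particular,
\begin{equation}\label{eq-room}
\frac{\pi\alpha}{2}<\arccos\frac r2\quad\text{and}\quad\Theta>0\qquad\text{if $\alpha<1$ and $r<2$.}
\end{equation}

\section{An interpolation inequality}\label{s-int}

Given a non-increasing positive sequence $(c_k)_{k\geq1}$, we denote by $g$ the odd function on $\ZZ$ with $g(k)=-\log(c_1\cdots c_k)$ for $k\geq0$. It corresponds to the symmetric weight $a=b=c$.

The following result is our basic tool for compact shifts. The point is that the bound in (b) depends neither on $n$ nor on the weights.

\begin{proposition}\label{p-int}
Let $n\geq1$, and let $x$ and $y=e^{nz}x$ be real series with $\sum_k|x_k|e^{-g(k)}\leq1$ and $\sum_k|y_k|e^{-g(k)}\leq1$. For an integer $M\geq0$ set
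\[
f_M(s)=\sum_{l\leq M}p_l(s),\qquad p_l(s)=\frac{(-1)^ly_l\,n^{s-l}}{\Gamma(1+s-l)}.
\]

{\rm (a)} The function $f_M$ is entire, and $f_M(k)=(-1)^kx_k$ for all integers $k\leq M$.

{\rm (b)} Let $v\in\RR$. If $M=0$ or $|M+iv|\leq nc_M$, then $|f_M(iv)|\leq3e^{\pi|v|/2}$.

{\rm (c)} Let $L\geq1$. If $M=0$ or $M\leq L\leq nc_M$ then, with an absolute constant $C$,
\[
|f_M(s)|\leq e^{CL}\Big(\frac nL\Big)^{\re s}\sup_{j\geq0}\frac{c_1\cdots c_j(e^2n)^j}{j!},\qquad|s|\leq L.
\]
\end{proposition}

\begin{proof}
Let $\eta_l=|y_l|e^{-g(l)}$, so that $\sum_l\eta_l\leq1$.

(c) Hankel's formula, with a loop of radius $\rho\geq1$, gives
\[
|1/\Gamma(1+u)|\leq2\rho^{-\re u}e^{\rho+\pi|\im u|}\qquad\text{if }\re u\geq-\rho.
\]
For $l=-j\leq0$ we take $\rho=L+j$ and use that $(L+j)^{-\re s-j}\leq L^{-\re s}e^j/j!$. For $0<l\leq M$ we take $\rho=2L$ and use that $n^lc_1\cdots c_l\geq L^l$. In both cases $|p_l(s)|$ is at most $\eta_l$ times the asserted bound.

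(a) The estimate for $l\leq 0$ shows that the series converges locally uniformly. The values at the integers follow from $x=e^{-nz}y$.

(b) The case $v=0$ follows from (a), so let $s=iv\neq0$. We set $\xi_k=x_k/(k-s)$. Substituting $x=e^{-nz}y$ and using partial fractions we get
\[
(e^{nz}\xi)_m=\sum_{l\leq m}y_ln^{m-l}\sum_{k=l}^m\frac{(-1)^{k-l}}{(k-l)!\,(m-k)!\,(k-s)}
=\sum_{l\leq m}y_ln^{m-l}\frac{\Gamma(l-s)}{\Gamma(m+1-s)}.
\]
Since $x^\sharp=e^{nz}y^\sharp$, we have $\langle\xi,x^\sharp\rangle=\langle e^{nz}\xi,y^\sharp\rangle$. With $l'=-m$ and the reflection formula for $\Gamma(l-s)$, this becomes
\begin{equation}\label{eq-id}
\sum_{l+l'\leq0}p_l(s)p_{l'}(-s)=\frac{\sin\pi s}{\pi}\sum_{k\in\ZZ}\frac{(-1)^kx_kx_{-k}}{s-k}.
\end{equation}
The estimates below show that the double series converges absolutely. Since $|\sin\pi u|\leq\pi|u|e^{\pi|\im u|}$, the right-hand side has modulus at most $e^{\pi|v|}$.

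We write $|p_l(\pm s)|=\eta_lq_l$, where $q_l=e^{g(l)}n^{-l}/|\Gamma(1-l+iv)|$. As $g$ is odd,
\begin{equation}\label{eq-qq}
q_lq_{-l}=\Big|\frac{\sin\pi(l-iv)}{\pi(l-iv)}\Big|\leq e^{\pi|v|}.
\end{equation}
Moreover, for $j\geq1$,
\[
\frac{q_j}{q_{j-1}}=\frac{|j-1+iv|}{nc_j}\leq\frac{|j+iv|}{nc_j}=\frac{q_{-j+1}}{q_{-j}},
\]
and the last quotient increases to infinity. Let $K$ be the number of $j\geq1$ for which it is at most $1$. Then $q$ increases on $(-\infty,-K]$ and is non-increasing on $[-K,K]$.

Since $y$ is real, $|f_K(s)|^2=\sum_{l,l'\leq K}p_l(s)p_{l'}(-s)$. Consider a pair with $l\geq l'$ that occurs in exactly one of this sum and \eqref{eq-id}. Then either $-K\leq-l<l'\leq K$ or $l'\leq-l<-K$. In both cases $q_{l'}\leq q_{-l}$. By \eqref{eq-qq} and symmetry, the two sums differ by at most $e^{\pi|v|}$. Hence $|f_K(s)|^2\leq2e^{\pi|v|}$.

Finally, the hypothesis says that $M\leq K$, so that $|f_K(s)-f_M(s)|\leq q_0\leq e^{\pi|v|/2}$.
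\end{proof}

\section{Dynamics of $I+B_w$ - small weights}\label{s-small}

For small weights one may pass from $(1+z)^n$ to $e^{nz}$ by a change of variable.

\begin{lemma}\label{l-change}
Let $0<\beta\leq1$, and suppose that $e^{H(k)-H(k+1)}\leq C(1+|k|)^{-\beta}$ for all $k\in\ZZ$. Let $\Phi(z)=z+O(z^2)$ be holomorphic near $0$. Then
\[
\sum_{l\leq k}e^{H(l)}|(\Phi^l)_k|\leq C\exp\big(H(k)+C|k|^{1-\beta}\big),\qquad k\in\ZZ.
\]
\end{lemma}

\begin{proof}
Let $j=k-l\geq1$. Cauchy's estimate for $(\Phi/z)^l$, on a circle whose radius is a small multiple of $j/(j+|l|)$, gives $|(\Phi^l)_k|\leq(C(j+|k|)/j)^j$. We also have $e^{H(l)-H(k)}\leq(C(j+|k|)^{-\beta})^j$. This is clear for $j\leq|k|/2$, and otherwise it follows from the bound $C^j/j!^\beta$. It remains to sum $(C|k|^{1-\beta}/j+Cj^{-\beta})^j$ over $j$.
\end{proof}

Thus, for an $H$-bounded family, the series $\tilde x=x(e^z-1)$ and $\tilde y=y(e^z-1)$ are well defined and satisfy $\tilde y=e^{nz}\tilde x$. They are bounded in the norm given by $H(k)+C|k|^{1-\beta}$. We recover $x$ by substituting $\log(1+z)$. By the lemma and dominated convergence, $x_k\to0$ as soon as $\tilde x_l\to0$ for all $l\leq k$.

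\begin{theorem}\label{t-small}
Suppose that $(a_n)_n$ is eventually non-increasing and that $na_n\to0$.

{\rm (a)} If $\Pi_n(j)\to\infty$ for every $j$, then $I+B_w$ is mixing.

{\rm (b)} If $(\Pi_n(j))_n$ is bounded for some $j$, then $I+B_w$ is not hypercyclic.
\end{theorem}

\begin{proof}
Part (b) follows from Proposition \ref{p-obs}(a), applied with $j+3$.

For (a), take an $h^*$-bounded family. Let $j$ be so large that $c_k=a_{k+j+2}$ is non-increasing. For $k>j$ we have
\[
e^{h^*(j+k)-g(k)}=Ca_{k+j+1}a_{k+j+2},\qquad
e^{h^*(j-k)-g(-k)}=C\,\frac{a_{k+j+3}a_{k+j+4}}{\Pi_{k-j}(2j+4)},
\]
and both terms are $O(k^{-2})$. After multiplication by $z^{-j}$ the family is therefore $H$-bounded for $H(k)=g(k)-2\log(1+|k|)$. Since $j$ is arbitrarily large, it suffices to show that the negative coefficients of such a family tend to $0$. By Lemma \ref{l-change} with $\beta=1$, we may replace the family by series $x$ and $y=e^{nz}x$ as in Proposition \ref{p-int}.

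Let $\eps>0$ and $L=\sqrt{\eps n}$. Since $c_k\leq\eps/k$ for large $k$, the supremum in Proposition \ref{p-int}(c) is at most $C_\eps e^{2eL}$. Consider
\[
G(s)=f_0(-s)\,(ns/L^2)^s,\qquad\re s\geq0,\ |s|\leq L.
\]
Then $|G|\leq3$ on the diameter and $|G|\leq C_\eps e^{CL}$ on the semicircle. The harmonic measure of the semicircle at a fixed integer $k\geq1$ is at most $Ck/L$. The two-constants theorem now yields
\[
\limsup_{n\to\infty}|x_{-k}|=\limsup_{n\to\infty}|G(k)|(\eps/k)^k\leq3(C\eps)^k,
\]
with $C$ independent of $\eps$. Thus $x_{-k}\to0$. The same argument applied to $y^\sharp$ and $x^\sharp=e^{nz}y^\sharp$ shows that $y_{-k}\to0$.
\end{proof}

We add a sufficient condition that requires no monotonicity and that applies at the critical rate $1/n$. It uses the Denjoy--Carleman theorem in the following form, see \cite[Section VI.D]{Koo88}. Let $W$ be increasing, with $W(e^t)$ convex for large $t$ and $\int^\infty W(t)t^{-2}dt=\infty$. Then a sequence on $\ZZ$ that is $O(e^{-W(|k|)})$ and whose moments all vanish is zero.

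\begin{proposition}\label{p-qa}
Let $W$ be as above, with $W(t)/\sqrt t\to\infty$. Suppose that $a_n,b_n=O(n^{-1/2})$ and that, for every $j$, $\log\Pi_n(j)\geq W(n)$ for large $n$. Then $I+B_w$ is mixing.
\end{proposition}

\begin{proof}
Take an $h^*$-bounded family and apply Lemma \ref{l-change} with $\beta=\frac12$. For each $j\in\ZZ$, the products $\tilde x_k\tilde x_{j-k}$ and $\tilde y_k\tilde y_{j-k}$ are $O(e^{-W(|k|/2)/2})$, uniformly in $n$. Let $\partial=d/dz$. For any polynomial $P$ we have
\[
(P(\partial)\tilde x)\,\tilde x^\sharp=(P(\partial-n)\tilde y)\,\tilde y^\sharp .
\]
We choose $P(u)=u^l(1+u/n)^{l+1}$. The coefficients of $P(u)-u^l$ and of $P(u-n)$ are $O(1/n)$. Hence $(\partial^l\tilde x)\tilde x^\sharp\to0$ coefficientwise, for every $l\geq0$.

If $\varphi$ is a coordinatewise limit point of $\tilde x$, it follows that all moments of $((-1)^k\varphi_k\varphi_{j-k})_k$ vanish. Thus $\varphi_k\varphi_{j-k}=0$ for all $j$ and $k$, and $\varphi=0$. The same argument applies to $\tilde y^\sharp$.
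\end{proof}

\section{Dynamics of $I+B_w$ - regular weights}\label{s-reg}

We come to the main result. Recall the numbers $\Omega$ and $\Theta$ from \eqref{eq-Omega}.

\begin{theorem}\label{t-main}
Let $X=\ell^p(\ZZ)$, $1\leq p<\infty$, or $X=c_0(\ZZ)$. Let $w$ be a regular weight of index $\alpha<1$, and let $r=\lim b_n$.

{\rm (a)} If $r>2$, then $I+B_w$ is not hypercyclic.

{\rm (b)} If $r<2$ and $\Omega<\Theta$, then $I+B_w$ is not hypercyclic.

{\rm (c)} If $r<2$ and $\Omega>\Theta$, then $I+B_w$ is weakly mixing. If, in addition, $d_n\geq0$ for large $n$, then it is mixing.
\end{theorem}

The proof needs three lemmas. \textit{In them we assume that $r<2$ and $d_n\to0$.} We set $c_n=r$ if $r>0$, and $c_n=\exp(\lim_j\gamma_j-\sum_{k\leq n}\alpha_k/k)$ if $r=0$. Then $a_n\sim b_n\sim c_n$, both $h-g$ and $h^*-g$ are $o(|k|)$, and
\begin{equation}\label{eq-potter}
1\leq c_j/c_k\leq(k/j)^C,\qquad j\leq k.
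\end{equation}

To each time $n$ we attach a length $L=L_n$. If $r>0$, let $L=n$. If $r=0$, let $L=\lfloor K/2\rfloor$ with $K=\max\{k:k\leq nc_k\}$, so that $2L\leq nc_L\leq CL$. In both cases $L_n\to\infty$, and $L_n$ takes every large integer value.

\begin{lemma}\label{l-band}
Let $H_0=h$ or $H_0=h^*$, let $H(k)=H_0(k)+C\log(1+|k|)$, and let $\delta>0$. For any $H$-bounded family there are holomorphic functions $f$ on $\{|s|\leq L\}$ and numbers $\mu_k$ with $|\mu_k|\leq\mu_0=1$, all depending on $n$, such that
\[
|f(s)|\leq e^{CL},\qquad|f(iv)|\leq e^{(\tau+\delta)|v|+o(L)},\qquad f(k)=c_L^k\big(\mu_kx_k+o(1)e^{H_0(k)}\big),
\]
uniformly for complex $s$, real $v$ and integers $k$ of modulus at most $L$. Here $\tau=\arccos(r/2)$. The same holds for $y$ in place of $x$, with $\tau=\arccos(-r/2)$.
\end{lemma}

\begin{proof}
\textit{The case $r>0$.} The Laurent polynomial $Z=(1+z)(1+r^2/z)/(1+r)^2$ equals $|1+z|^2/(1+r)^2\in[0,1]$ on the circle $|z|=r$. For $0<\beta<1$ and $N=Mn$ let
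\[
Q=\sum_{j\geq\beta N}\binom NjZ^j(1-Z)^{N-j}.
\]
By Chernoff's bound, $Q\leq e^{-NI(Z)}$ where $Z\leq\beta$, and $1-Q\leq e^{-NI(Z)}$ where $Z\geq\beta$. Here $I(Z)=\beta\log\frac\beta Z+(1-\beta)\log\frac{1-\beta}{1-Z}$.

Note that $|1+re^{i\theta}|\leq1$ exactly when $|\theta-\pi|\leq\tau$. We take $\beta$ slightly larger than $(1+r)^{-2}$, and then a large integer $M$. Then $Q(1+z)^{-n}$ is a Laurent polynomial of degree $O(n)$ that is $O(e^{-\kappa n})$ on the circle, for some $\kappa>0$. Moreover, $1-Q=O(e^{-\kappa n})$ off the arc $J=\{|\theta-\pi|\leq\tau+\delta\}$, where we may assume that $\tau+\delta<\pi$.

Now $r^kx_k$ and $r^ky_k$ are bounded by $e^{o(n)}$ for $|k|=O(n)$. Since $Qx=Q(1+z)^{-n}y$, the numbers $r^k(Qx)_k$, $|k|\leq n$, are exponentially small. Let $x'$ be the part of $x$ with $|k|\leq n+N$. Then $(1-Q)x$ and $(1-Q)x'$ have the same coefficients for $|k|\leq n$. The latter function is bounded by $e^{o(n)}$ on the circle and is exponentially small off $J$. Hence
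\[
f(s)=\frac1{2\pi}\int_J\big((1-Q)x'\big)(re^{i\theta})\,e^{-is(\theta-\pi)}\,d\theta
\]
has the required properties, with $\mu_k=(-1)^k$.

For $y$ we take $\beta$ slightly smaller than $(1+r)^{-2}$, so that $(1-Q)(1+z)^n$ is exponentially small for large $M$. We then argue in the same way with $Qy$ and the arc $|\theta|\leq\arccos(-r/2)+\delta$.

\textit{The case $r=0$.} Here $\tau=\pi/2$ for both $x$ and $y$. By \eqref{eq-potter}, multiplication by $z^j$ has norm at most $(Cc_j)^j$ for $\|\cdot\|_H$. We will twice use the following elementary fact about numbers $\theta_j\geq 0$ that depend on $n$:
\begin{equation}\label{eq-sum}
\begin{gathered}
\text{if $\theta_j\leq C(L/j)^C$ for $j\leq L$, and $\textstyle\sup_{j\geq\eps L}\theta_j\to0$ for each $\eps>0$,}\\
\text{then $\textstyle\sum_{j\geq1}\theta_j^j\leq e^{o(L)}$.}
\end{gathered}
\end{equation}

First, Cauchy's estimate with radius $\min(\frac12,\sqrt{j/n})$ bounds the $j$th coefficient of $\exp(\pm n(\log(1+z)-z))$ by $(C+C\sqrt{n/j})^j$. Since $nc_L\leq CL$ and $c_L\to0$, \eqref{eq-sum} applies to $\theta_j=Cc_j(1+\sqrt{n/j})$. It follows that
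\[
\|e^{nz}x\|_H\leq e^{o(L)}\quad\text{and}\quad\|e^{nz}y^\sharp\|_H\leq e^{o(L)}.
\]
We continue with $x$; the argument for $y^\sharp$ is identical.

Secondly, we cut off the tails. Let $\chi(s)=e^{-\eps s^2/L}$, where $\eps=\eps_n\to0$, and let $x'_k=\chi(k)x_k$. With the forward difference $\Delta$ we have
\[
(e^{nz}x')_k=\sum_{j\geq0}(e^{nz}x)_{k-j}\frac{(-n)^j}{j!}\Delta^j\chi(k-j).
\]
For real $t$ and $j\geq 1$, Cauchy's estimate with radius $\sqrt{jL/\eps}$ gives
\[
\frac{|\chi^{(j)}(t)|}{j!}\leq\Big(\frac{e^2\eps}{jL}\Big)^{j/2}e^{-\eps t^2/(2L)}\leq\Big(\frac{e^2\eps}{jL}\Big)^{j/2}e^{\eps L/2-\eps|t|}.
\]
Moreover, $\Delta^j\chi(k-j)=\chi^{(j)}(t)$ for some $t\in[k-j,k]$. We apply \eqref{eq-sum} to $\theta_j=Cnc_j\sqrt{\eps/(jL)}$ and obtain
\[
|x'_k|+|(e^{nz}x')_k|\leq e^{H(k)-\eps|k|+o(L)},\qquad k\in\ZZ.
\]
If $\eps_n\to0$ slowly enough, then $\sum_ke^{H(k)-g(k)-\eps|k|}\leq e^{o(L)}$. Proposition \ref{p-int} therefore applies to $x'$, up to a factor $e^{o(L)}$. We take $f(s)=c_L^sf_L(s)$ and $\mu_k=(-1)^k\chi(k)$. Its parts (b) and (c) may be used because $2L\leq nc_L$. The supremum in (c) is at most $e^{CL}$, by \eqref{eq-potter} and $nc_L\leq CL$.
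\end{proof}

The samples of a function of type less than $\pi$ satisfy a linear relation. We need a local version of this fact, in which the type is only known on the imaginary axis.

\begin{lemma}\label{l-rel}
Let $0<\delta<\pi$. For $L$ in an unbounded set, let $F=F_L$ be holomorphic on $\{|s|\leq L\}$. Suppose that, uniformly in this disc,
\[
|F(s)|\leq e^{CL},\qquad|F(k)|\leq e^{o(L)}\ \ (k\in\ZZ),\qquad|F(iv)|\leq e^{(\pi-\delta)|v|+o(L)}\ \ (v\in\RR).
\]
Then there are numbers $\nu_k$ depending on $L$, with $|\nu_k|\leq\nu_0=1$, such that $\sum_{|k|\leq L}\nu_kF(k)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
In the right half-disc consider the subharmonic function
\[
\log|F(s)|+\tfrac2\pi(\pi-\delta)\re\big(s\log(s/L)\big).
\]
It is at most $o(L)$ on the diameter and at most $CL$ on the semicircle. By harmonic measure it is at most $C\re s+o(L)$ for $|s|\leq2L/3$. Let $L_1\sim L/2$ be a half-integer. It follows that
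\[
\log|F(s)|\leq(\pi-\delta)|\im s|+C_1\re s+o(L),\qquad|s|=L_1,\ \re s\geq0.
\]

Let $R\sim\eta L$ be a half-integer, where $\eta>0$ is a small constant. We set $\ell(s)=s\log s-s+1$ and $M(s)=\exp(-\frac\delta\pi R\,\ell(s/R))$ for $\re s\geq0$. Then $|M|\leq1$ on the positive axis, and
\[
\log|M(s)|\leq\tfrac\delta2|\im s|-\tfrac\delta\pi\big(\log(|s|/R)-1\big)\re s.
\]
If $\eta$ is small enough, $sF(s)M(s)/\sin\pi s$ is thus bounded by $e^{o(L)}$ on the boundary of the right half-disc of radius $L_1$. Its residues at the positive integers satisfy the same bound. We subtract the principal parts and apply the maximum principle. At all points of this half-disc whose distance from $\ZZ$ is at least $\frac12$ we get
\[
|F(s)/\sin\pi s|\leq\exp\big(\tfrac\delta\pi R\re\ell(s/R)+o(L)\big).
\]
The same estimate holds for $F(-s)$.

Consider the right half of the boundary of the rectangle $|\re s|\leq1$, $|\im s|\leq2$. There $\re\ell(s)\leq0$, with equality only at $s=1$. Indeed, $\frac d{dv}\re\ell(1+iv)=-\arctan v$, and $\re\ell$ increases with $\re s$ on the horizontal sides. Hence $\frac\delta\pi\re\ell(s)-\eps\re s^2<0$ on this curve, for some $\eps>0$.

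It follows that $F(s)e^{-\eps s^2/R}/\sin\pi s$ is exponentially small on the boundary of the rectangle $|\re s|\leq R$, $|\im s|\leq2R$. By the residue theorem we may take $\nu_k=(-1)^ke^{-\eps k^2/R}$ for $|k|<R$, and $\nu_k=0$ otherwise.
\end{proof}

We will apply Lemma \ref{l-rel} to the product of $f$ and a test function that is dominated by $e^h$ or $e^{h^*}$ on $\ZZ$. Such functions go back to Beurling and Malliavin \cite{BeMa62} and, for odd majorants, to Domar \cite{Dom97}. The lower bound $\pi\alpha/2$ for the type already appears in Domar's work. The next lemma keeps track of how the type changes from one scale to another. For $A\in\RR$ we write, with the principal logarithm,
\[
U_A(s)=\alpha\re(s\log s-s)+\big(A+\tfrac{\pi\alpha}2\big)|\im s|.
\]
This function is continuous, and $U_A(iv)=A|v|$. Its Laplacian is carried by $\RR$, with density $2A+\pi\alpha$ on the positive axis and $2A-\pi\alpha$ on the negative axis.

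\begin{lemma}\label{l-sub}
Let $H=h$ or $H=h^*$, and let $\eps>0$. For every large integer $m$ there is a smooth function $S$ on $\RR$ with the following properties. First, uniformly in $t$ as $m\to\infty$,
\begin{equation}\label{eq-S}
S'(t)=o(1),\qquad S(t)=\pm\frac1\pi\sum_{m<k\leq e^t}\frac{d_k}k+o(1),
\end{equation}
where the sign is $+$ for $h$ and $-$ for $h^*$. Secondly, let $\log m<T\leq\infty$, and let $A:(-\infty,T)\to[\frac{\pi\alpha}2+\eps,2\pi]$ be a Lipschitz function with $-S'\leq A'\leq|S'|$. Then there is a continuous subharmonic function $u$ on $\{|s|<e^T\}$ such that, within this domain and uniformly in $A$,
\begin{enumerate}[\rm (i)]
\item $u(\rho s)/\rho=-\re s\,\log c_\rho+U_{A(\log\rho)}(s)+o(1)$ as the integer $\rho$ tends to infinity, uniformly for $m\leq\rho$ and bounded $s$;
\item $u(k)\leq H(k)-\sqrt{|k|}+o(m)$, uniformly for $k\in\ZZ$;
\item the oscillation of $u$ on the unit disc about $s$ is $O(\log(m+|s|))$.
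\end{enumerate}
\end{lemma}

\begin{proof}
We begin by smoothing $H$. Let $\cE$ be the class of functions $D$ with $\sum_{j\geq0}\sup_{[j,j+1]}|D|<\infty$. A function of bounded variation differs by an element of $\cE$ from its convolution with an exponentially decaying probability density. If the density is smooth and compactly supported, then the derivatives of the convolution lie in $\cE$.

We extend $H$ to $\RR$ by linear interpolation and write $e^{-t}H(\pm e^t)=\pm P_0(t)+E_0(t)$. Then $P_0$ and $E_0$ are the convolutions of $e^{-t}1_{t>0}$ with $-\frac12\log(a_{\lceil e^t\rceil}b_{\lceil e^t\rceil})$ and $\pm\frac12d_{\lceil e^t\rceil}$, the last sign being that of \eqref{eq-S}. By (R2), $E_0$ is of bounded variation. By (R1) and (R2), $P_0$ is the sum of a function of bounded variation, an element of $\cE$, and a primitive of a function of bounded variation with limit $\alpha$. Let $P_1$ and $E_1$ be the convolutions of $P_0$ and $E_0$ with an even, smooth, compactly supported probability density. Then $P_1'\to\alpha$, $E_1\to0$, and
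\[
P_1-P_0,\quad E_1-E_0,\quad2E_1\mp d_{\lceil e^t\rceil},\quad P_1'',\quad P_1''',\quad E_1',\quad E_1''\ \in\ \cE.
\]

Let $\vartheta$ be a translate of a fixed smooth step function, equal to $0$ for $t\leq\log m-1$ and to $1$ for $t\geq\log m$. We set
\[
P=\vartheta P_1+(1-\vartheta)\big(P_1(\log m)+\alpha(t-\log m)\big),\qquad E=\vartheta E_1,
\]
and we collect the errors in
\[
D=|P''|+|P'''|+|E'|+|E''|+\big(|P_1-P_0|+|E_1-E_0|+e^{-t/2}\big)1_{t\geq\log m}.
\]
With a large absolute constant $C_0$, let
\[
\omega(t)=2C_0\sum_{j\in\ZZ}\frac{\sup_{[j,j+1]}D}{\cosh((t-j)/10)}.
\]
Then $\omega\geq C_0D$ and $|\omega''+2\omega'|\leq\omega/4$, and $\int_\RR\omega\to0$ as $m\to\infty$. The functions $P'-\alpha$, $E$ and $\omega$ tend to $0$ uniformly as $m\to\infty$, and also as $t\to\infty$ for fixed $m$. Therefore
\[
S(t)=\int_{-\infty}^t\Big(\frac2\pi E-3\omega\Big)
\]
satisfies \eqref{eq-S}.

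Given $A$, let $\tilde A(t)=2\int_0^\infty A(t-\tau)e^{-2\tau}d\tau$. Then $\tilde A''+2\tilde A'=2A'\geq6\omega-\frac4\pi E$. For $0\leq\theta\leq\pi$ we define $u(e^{t\pm i\theta})=e^tV(t,\theta)$, where
\[
V=P\cos\theta+P'\Big(\frac\pi2-\theta\Big)\sin\theta+E\Big(1-\frac{2\theta}\pi\Big)\cos\theta+\tilde A\sin\theta-\omega\cos2\theta,
\]
and we put $u(0)=0$. Off the real axis we have
\begin{align*}
e^t\Delta u&=(\partial_t^2+2\partial_t+1+\partial_\theta^2)V\\
&=\Big(\tilde A''+2\tilde A'+\frac4\pi E\Big)\sin\theta+(3\omega-\omega''-2\omega')\cos2\theta+O(D)\\
&\geq\omega\,(6\sin\theta+3\cos2\theta)-\omega/4-O(D).
\end{align*}
Since $6\sin\theta+3\cos2\theta\geq3$, this is non-negative if $C_0$ is large. On the two real half-axes the normal derivatives of $u$, taken into either half-plane, are $\tilde A\pm\frac\pi2P'-\frac2\pi E$. They are positive for large $m$. So $u$ is subharmonic off the origin, and by continuity also at the origin.

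Statement (i) follows from the formula for $V$. Indeed, $P(\log\rho)=-\log c_\rho-\alpha+o(1)$, while $P'-\alpha$, $E$, $\omega$, $A'$ and $\tilde A-A$ are $o(1)$ at bounded distance from $\log\rho$. For small $s$ one uses that $u(\rho s)/\rho+\re s\log c_\rho=O(|s|\log\frac1{|s|})$.

For $|k|\geq m$, statement (ii) follows from $\omega\geq D$. For $|k|<m$, both $u(k)$ and $H(k)$ equal $-k\log c_m+\alpha k(\log(|k|/m)-1)+o(m)$. Finally, (iii) holds because $|\nabla u(s)|\leq C(\log m+|\log|s||)$.
\end{proof}

We pass from $u$ to holomorphic functions by two results of H\"ormander \cite[Theorems 4.4.2 and 4.4.4]{Hor90}. Let $u$ be continuous and subharmonic on a disc about $0$ or on the plane.
\begin{enumerate}[\rm (H1)]
\item If $\int|\gamma|^2e^{-2u}<\infty$, then the equation $\bar\partial\zeta=\gamma$ has a solution with
\[
\int|\zeta|^2e^{-2u}(1+|s|^2)^{-2}\leq\int|\gamma|^2e^{-2u}.
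\]
\item There is a holomorphic $\varphi$ with $\varphi(0)=1$ and $\int|\varphi|^2e^{-2u}(1+|s|^2)^{-3}<\infty$.
\end{enumerate}
On the unit disc about $s$ one has $|\zeta(s)|\leq C(\|\zeta\|_{2}+\|\bar\partial\zeta\|_{\infty})$. By (iii), these integral bounds therefore give pointwise bounds, at the cost of a power of $m+|s|$.

\begin{proof}[Proof of Theorem \ref{t-main}]
Part (a) follows from Proposition \ref{p-obs}(b). For (b) and (c) we first assume that $d_n\to0$.

(b) Since $\Omega<\Theta$, there is some $\eps>0$ with
\[
\frac{\pi\alpha}2+\frac\Omega\pi+\arccos\frac r2+4\eps<\pi.
\]
We apply Lemma \ref{l-sub} with $H=h^*$, $T=\infty$ and
\[
A(t)=\frac{\pi\alpha}2+\eps+\sup_{t'\leq t}S(t')-S(t).
\]
By \eqref{eq-S} we can fix $m$ so large that $A\leq\frac{\pi\alpha}2+\frac\Omega\pi+2\eps$. Now (H2) gives an entire function $\varphi$ with $\varphi(0)=1$ and $|\varphi(s)|\leq C(1+|s|)^Ce^{u(s)}$. By (ii), the sum $C_2=\sum_k|\varphi(-k)|e^{h(k)}$ is finite. By (i),
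\begin{equation}\label{eq-phi}
|\varphi(s)c_L^s|\leq\exp\big(L\,U_{A(\log L)}(s/L)+o(L)\big),\qquad|s|\leq L.
\end{equation}

Suppose that $I+B_w$ is hypercyclic. For infinitely many $n$ there is then some $x$ with $\|x-1\|_h\leq1/(2C_2)$ and $\|(1+z)^nx\|_h\leq1$. Taking real parts we obtain an $h$-bounded family. Let $f$ be given by Lemma \ref{l-band} for $x$, with $\delta=\eps$, and set
\begin{equation}\label{eq-F}
F(s)=f(s)\varphi(-s)c_L^{-s}.
\end{equation}
Then $|F|\leq e^{CL}$ on the disc, $F$ is bounded at the integers, and $|F(iv)|\leq e^{(\pi-\eps)|v|+o(L)}$. Lemma \ref{l-rel} shows that
\[
\sum_{|k|\leq L}\nu_k\mu_kx_k\varphi(-k)\to0.
\]
But this sum differs from $1$ by at most $C_2\|x-1\|_h\leq\frac12$, which is a contradiction.

(c) By \eqref{eq-room} we can choose $\eps>0$ such that $\Theta':=\Theta+2\pi\eps<\Omega$ and $\frac{\pi\alpha}2+3\eps<\arccos\frac r2$. Call a pair of integers $m<L$ \textit{good} if
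\[
\sum_{m<k\leq L}\frac{d_k}k\geq\Theta'\quad\text{and}\quad0\leq\sum_{j<k\leq L}\frac{d_k}k<\Theta'\ \text{ for }m<j\leq L.
\]
Any interval $(m,L]$ that is minimal for the first inequality gives a good pair. Hence there are an infinite set $\cN$ and integers $m=m_n\to\infty$ such that $(m_n,L_n)$ is good for $n\in\cN$. If $d_k\geq0$ for large $k$, then $\sum d_k/k=\infty$, and $\cN$ can be taken cofinite. Since $d_k\to0$, we have $L/m\to\infty$, and the first sum tends to $\Theta'$.

We apply Lemma \ref{l-sub} with $H=h$, $T=\log(3L)$ and
\[
A(t)=\arccos\frac r2-\eps+S(\log L)-S(t).
\]
This function has the required range for large $n$, because the pair is good. Moreover,
\[
A(\log L)=\arccos\frac r2-\eps,\qquad A(\log m)\to A_1:=\pi-\frac{\pi\alpha}2+\eps.
\]

We use the large type at the scale $m$ to construct a test function that almost vanishes on $\ZZ\setminus\{0\}$. The function $W=U_{A_1}-\pi|\im s|$ vanishes at $0$. Its Laplacian has density $2\eps$ on the positive axis and a constant density on the negative axis. Let $G$ be the disc with diameter $[-1,\Lambda]$. As $\Lambda\to\infty$, its Green function with pole $0$ increases to $\log|(s+2)/s|$, which is integrable on $[-1,0]$ but not on $[0,\infty)$. By Green's formula we can fix $\Lambda$ so that the harmonic extension of $W|_{\partial G}$ is positive at $0$. Polynomial approximation then gives $\kappa>0$ and a polynomial $q$ with $q(0)=0$ and $\re q\leq W-3\kappa$ in a neighbourhood of $\partial G$.

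Let $\chi$ be a smooth function of compact support that equals $1$ on $G$ and whose gradient is supported in that neighbourhood. We set
\[
\psi(s)=\chi\Big(\frac sm\Big)\frac{\sin\pi s}{\pi s}\,c_m^{-s}e^{mq(s/m)}.
\]
Then $\psi(0)=1$, and $\psi$ vanishes at all other integers. By (i) with $\rho=m$, we have $|\bar\partial\psi|\leq e^{u-2\kappa m}$ for large $n$. Now (H1) gives a function $\zeta$ such that $\varphi=\psi-\zeta$ is holomorphic and
\[
|\zeta(s)|\leq e^{-\kappa m}(1+|s|)^Ce^{u(s)},\qquad|s|\leq L.
\]
By (ii) we obtain, for every $N\geq0$,
\begin{equation}\label{eq-delta}
\sum_{|k|\leq L}(1+|k|)^N|\varphi(k)-\delta_{k,0}|\,e^{-h(k)}\to0.
\end{equation}
Estimate \eqref{eq-phi} holds as well. For $\zeta$ it follows from (i). The function $\psi$ is supported in $|s|\leq Cm$, where $|\psi(s)c_L^s|\leq(CL/m)^{Cm}=e^{o(L)}$ by \eqref{eq-potter}.

Now take an $h^*$-bounded family over $\cN$, and let $j\in\ZZ$. As $1/a_k$ and $1/b_k$ grow at most polynomially, Lemma \ref{l-band} applies to $z^{-j}x$ and $z^{-j}y$, with $H_0=h^*$ and $\delta=\eps/2$. For either of them define $F$ by \eqref{eq-F}. In both cases $\tau\leq\pi-\arccos\frac r2$, so that $|F(iv)|\leq e^{(\pi-\eps/2)|v|+o(L)}$. Moreover, $F$ is bounded at the integers by \eqref{eq-delta}. Thus Lemma \ref{l-rel} gives $\sum\nu_kF(k)\to0$. By \eqref{eq-delta}, this sum is $x_j+o(1)$ or $y_j+o(1)$, respectively. So the family tends to $0$ coordinatewise, and (c) follows from Lemma \ref{l-dual}.

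It remains to treat the case where $d=\lim d_n\neq0$. If $d<0$, then $\Omega=0$ and Proposition \ref{p-obs}(a) applies. If $d>0$, then $\Omega=\infty$. Since $r<2$, there is some $\theta\in(0,1]$ with $\lim\theta a_n<2$ and $\lim\theta a_n/b_n>1$. Consider the regular weight given by $\tilde a_n=\theta a_n$ and $\tilde d_n=1/\log(n+1)$. We have $\tilde a_n\leq a_n$ and, for large $n$, $\tilde b_n\geq b_n$. Hence every $h^*$-bounded family is $\tilde h^*$-bounded. By the case already treated it tends to $0$ coordinatewise, so that $I+B_w$ is mixing.
\end{proof}

The results take a simple form for weights given by explicit formulas. Recall that Hardy's \textit{logarithmico-exponential functions} are the real functions obtained from constants and the variable by arithmetic operations, $\exp$ and $\log$. Each of them is eventually monotone \cite{Har24}.

\begin{corollary}\label{c-hardy}
Suppose that $a_n$ and $b_n$ are given, for large $n$, by logarithmico-exponential functions of $n$. Let $r=\lim b_n$ and $\alpha=-\lim\log a_n/\log n$.

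{\rm (a)} If $\alpha<1$ and $r\neq2$, then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $I+B_w$ is hypercyclic;
\item $I+B_w$ is mixing;
\item $r<2$ and $\sum_nd_n/n=+\infty$.
\end{enumerate}

{\rm (b)} If $na_n\to0$, in particular if $\alpha>1$, then {\rm (i)} and {\rm (ii)} are both equivalent to the supercyclicity of $B_w$.

{\rm (c)} If $\alpha=1$ and $\sum_nd_n/n=+\infty$, then $I+B_w$ is mixing.
\end{corollary}

\begin{proof}
(a) The sequences $a_n$, $n\log(a_{n-1}/a_n)$ and $d_n$ are eventually monotone. Hence $w$ is regular of index $\alpha$, unless $d_n\to-\infty$, in which case Proposition \ref{p-obs}(a) applies. Moreover, $\Omega=\infty$ if $\sum d_n/n=+\infty$, and $\Omega=0$ otherwise. Now apply Theorem \ref{t-main}.

(b) Each sequence $(\Pi_n(j))_n$ is eventually monotone, so that Theorem \ref{t-small} covers all cases.

(c) The sequence $d_n'=\min(d_n,1/\log n)$ is eventually logarithmico-exponential and decreasing, and $\sum d'_n/n=\infty$. In particular, $d_n'\geq1/\log^2n$ for large $n$. Since $\log\Pi_n(j)\geq nd_n'-O(\log n)$, Proposition \ref{p-qa} applies with $W(n)=nd_n'/2$.
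\end{proof}

\begin{example}
Let $a_n=n^{-\alpha}$, $\alpha\geq0$, and $b_n=a_ne^{-d_n}$.

(a) If $d_n=n^{-1/2}$, then $B_w$ is supercyclic for every $\alpha$. The operator $I+B_w$ is mixing for $\alpha>1$, but it is not hypercyclic for $\alpha<1$. So Shkarin's necessary condition fails to be sufficient even for Hilbert--Schmidt shifts.

(b) If $\alpha<1$ and $d_n=(\log n)^{-\beta}$ for large $n$, then $I+B_w$ is hypercyclic if and only if $\beta\leq1$.

(c) If $d_n=\kappa\cos(\log\log n)/\log n$ for large $n$, where $\kappa>0$, then $\Omega=2\kappa$. For $\alpha=0$ the operator $I+B_w$ is hypercyclic if $\kappa>\pi^2/3$, and it is not if $\kappa<\pi^2/3$. For $0<\alpha<1$ the transition occurs at $\kappa=\pi^2(1-\alpha)/4$.
\end{example}

\section{Rolewicz operators on unrooted trees}

We use the terminology of \cite{GP}. Let $(V,E)$ be an unrooted directed tree, and let $(Bf)(v)$ be the sum of $f$ over the children of $v$. The operator $B$ is bounded on $\ell^p(V)$, $1<p<\infty$, or $c_0(V)$ exactly when the outdegrees are bounded. The value at a leaf is fixed by $I+\lambda B$, so only leafless trees are of interest.

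We number the generations so that the children of $\Gen_k$ form $\Gen_{k+1}$, $k\in\ZZ$. The tree has a \textit{free left end} if, after renumbering, $\Gen_k$ is a singleton for all $k\leq0$. For a leafless tree with bounded outdegrees, all generations are finite in that case, and otherwise they are all infinite.

We need the Cartwright--Levinson theorem, see \cite[Section VII.A]{Koo88}. Let $(\sigma_k)_k$ be non-decreasing with $\sum\sigma_k/k^2=\infty$. If a continuous function on the unit circle vanishes on an arc and has Fourier coefficients $O(e^{-\sigma_k})$ as $k\to+\infty$, then it is zero. By smoothing, the same holds for distributions.

\begin{theorem}\label{t-tree}
Let $(V,E)$ be a leafless unrooted directed tree with bounded outdegrees. Let $X=\ell^p(V)$, $1<p<\infty$, or $X=c_0(V)$, and let $\lambda\neq0$. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $I+\lambda B$ is hypercyclic;
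\item $I+\lambda B$ is mixing;
\item either the tree has no free left end, or
\[
|\lambda|<2\quad\text{and}\quad\sum_{k\geq1}\frac{\log|\Gen_k|}{k^2}=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By circularity \cite[Proposition 2.4]{GP} we may assume that $\lambda>0$. Let $G_k=|\Gen_k|$, which is non-decreasing, and let $X^*=\ell^q(V)$, where $q<\infty$.

(iii) $\Rightarrow$ (ii). We apply Lemma \ref{l-dual}. Let $x^{(n)}$ and $y^{(n)}=(I+\lambda B^*)^nx^{(n)}$ be bounded, with coordinatewise limits $\varphi,\psi\in\ell^q(V)$ along a subsequence. On any two-sided infinite path, the restrictions are series with bounded coefficients that satisfy $y=(1+\lambda z)^nx$.

Any two such paths coincide far to the left. The differences of the corresponding series are therefore holomorphic and locally uniformly bounded in $0<|z|<1$. The differences for $x$ tend to $0$ where $|1+\lambda z|>1$, and those for $y$ tend to $0$ where $|1+\lambda z|<1$. By the identity theorem, $\varphi$ and $\psi$ are constant on generations. If the generations are infinite, then $\varphi=\psi=0$.

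Otherwise their values on $\Gen_k$ are $O(G_k^{-1/q})$, and we regard all the series as distributions on the unit circle. Since $\lambda<2$, there is an arc on which $|1+\lambda z|>1$. If $\chi$ is smooth and supported there, then $\langle x,\chi\rangle=\langle y,(1+\lambda z)^{-n}\chi\rangle\to0$. So $\varphi$ vanishes on this arc. Likewise, $\psi$ vanishes on an arc where $|1+\lambda z|<1$. The Cartwright--Levinson theorem gives $\varphi=\psi=0$.

(ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iii). Suppose that the tree has a free left end. If $\lambda\geq2$, the expansion of $(1+\lambda z)^{-n}$ in powers of $1/z$ defines a functional of norm at most $1$ that is supported on the left end. As in Proposition \ref{p-obs}(b), this excludes hypercyclicity.

Now let $\lambda<2$, and suppose that the series converges. Then $\sum_j2^{-j}\log G_{2^{j+2}}<\infty$. We set $d_k=2^{-j}\log G_{2^{j+2}}$ for $2^j\leq k<2^{j+1}$. This sequence is of bounded variation, $\sum d_k/k<\infty$, and $d_1+\cdots+d_k\geq\log G_k$. Let $w_k=\lambda e^{d_k}$ for $k\geq1$ and $w_k=\lambda$ for $k\leq0$. With empty sums equal to zero, the formula
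\[
(Jf)_k=e^{-\sum_{1\leq i\leq k}d_i}\sum_{v\in\Gen_k}f(v),\qquad k\in\ZZ,
\]
defines a contraction with dense range from $X$ to $\ell^p(\ZZ)$ or $c_0(\ZZ)$. It satisfies $J(I+\lambda B)=(I+B_w)J$. By Theorem \ref{t-main}(b), $I+B_w$ is not hypercyclic, and hence neither is $I+\lambda B$.
\end{proof}

\section{Outlook}\label{s-outlook}

Three borderline cases remain open for regular weights. They are the equality $\Omega=\Theta$, the value $r=2$, where the circles $|z|=r$ and $|1+z|=1$ are tangent, and the index $\alpha=1$, where Section \ref{s-small} gives only part of the answer. Theorem \ref{t-small} also leaves a gap when the sequences $(\Pi_n(j))_n$ are all unbounded but do not all tend to infinity. Any characterization for arbitrary weights will have to reproduce both the constant $\Theta$ and the change of behaviour at the rate $1/n$.

\begin{problem}
(a) Let $a_n=1/n$, and let $(d_n)_n$ decrease to $0$. For which such sequences is $I+B_w$ hypercyclic?

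(b) Characterize the logarithmico-exponential weights with $r=2$ for which $I+B_w$ is hypercyclic.
\end{problem}

\end{document}
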